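\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\def\Z{\mathbf Z}\def\F{\mathbf F}\def\Q{\mathbf Q}
\def\cO{\mathcal O}\def\cM{\mathcal M}\def\cL{\mathcal L}\def\cC{\mathcal C}
\def\cA{\mathcal A}\def\cH{\mathcal H}\def\cP{\mathcal P}
\def\fm{\mathfrak m}\def\fd{\mathfrak d}\def\fq{\mathfrak q}\def\fZ{\mathfrak Z}
\def\Spec{\operatorname{Spec}}\def\Gal{\operatorname{Gal}}
\def\Aut{\operatorname{Aut}}\def\Hom{\operatorname{Hom}}
\def\lcm{\operatorname{lcm}}

\begin{document}
\title{Wild finite monodromy and effective semistable reduction over bases of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

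\begin{abstract}
We bound the degree of an alteration over which an abelian variety of dimension $g$ becomes semistable. Over an arithmetic base of dimension $n$, degree $c_n^g\,M(2g)$ suffices, where $M$ is the Minkowski bound. This is optimal up to the value of $c_n$. We also show that a rational map from an excellent scheme of dimension $n$ to a proper Deligne--Mumford stack, tame or wild, whose stabilizer orders divide $m$ is resolved by an alteration of degree at most $C_nm^n$. The exponent $n$ cannot be lowered.
\end{abstract}

\section{Introduction}

\subsection{Context and motivation}

By Grothendieck's theorem \cite{SGA}, an abelian variety $A$ of dimension $g$ over a number field becomes semistable over a finite extension. Let $d(A)$ be the least degree of such an extension. The obstruction at a place $v$ is the finite monodromy group $\Phi_{A,v}$. Silverberg and Zarhin \cite{SZ} showed that its order divides
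$$M(2g)=\prod_p p^{r(2g,p)},\qquad r(2g,p)=\sum_{i\ge0}\Big\lfloor\frac{2g}{p^i(p-1)}\Big\rfloor .$$
In \cite{Ph1}, Philip twists CM abelian varieties by solutions of Grunwald problems to obtain wild monodromy groups that reach this bound at every odd prime. In \cite{Ph2} he proves that $d(A)=\lcm_v|\Phi_{A,v}|$ and that the maximum of $d(A)$ lies between $2^{1-g}M(2g)$ and $M(2g)$. The factor $2^{1-g}$ is removed in \cite{Ph3}.

Semistable reduction is also used over bases of higher dimension. There it says that a family of abelian varieties or curves becomes semistable after an alteration of the base (Gabber's lemma \cite{De}; see also \cite{FC,dJ}). Level structures give an alteration of degree $\exp(O(g^2))$, whereas $\log M(2g)=2g\log g+O(g)$. To our knowledge no better general bound was available, even over arithmetic surfaces.

The proof over number fields treats finitely many independent places by weak approximation. In higher dimension there are infinitely many bad valuations, they are not independent, and each extension of the base creates new singular points. Moreover $M(2g)$ is large because of wild monodromy, to which Abhyankar's lemma does not apply. We show that the Minkowski bound nevertheless governs the problem in every dimension.

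\subsection{Statement of the results}

Let $F$ be a finitely generated extension of $\Q$ of transcendence degree $n-1$, and $A$ an abelian variety over $F$. Let $d(A)$ be the least degree of an extension $F'/F$ such that $A_{F'}$ extends to a semi-abelian scheme over some normal projective $\Z$-scheme with function field $F'$. Let $d_{g,n}$ be the supremum of $d(A)$ over all such $F$ and all $A$ of dimension $g$.

\begin{theo}\label{main}
For every $n\ge1$ there is a constant $c_n$ such that, for all $g\ge 1$,
$$2^{1-g}M(2g)\le d_{g,n}\le c_n^{\,g}\,M(2g).$$
In particular $\log d_{g,n}=2g\log g+O_n(g)$. The upper bound also holds for the stable reduction of curves of genus $g\ge2$.
\end{theo}

The lower bound follows at once from \cite{Ph1,Ph2}. The upper bound rests on a general theorem about stacks. From now on $S$ is an integral excellent scheme of finite dimension $n$ with an ample invertible sheaf, and $F$ is its function field. A \emph{model} of a finite extension $F'/F$ is a normal integral projective $S$-scheme with function field $F'$.

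\begin{theo}\label{stack}
Let $\cM$ be a Deligne--Mumford stack, proper over $S$, and let $\xi\in\cM(F)$. Suppose that the automorphism groups of the geometric points of $\cM$ have order dividing $m$. It is enough to suppose this of the finite monodromy groups of $\xi$, defined in \S\ref{reminders}. Then $\xi$ extends to a model of a separable extension $F'/F$ with
$$[F':F]\le m^n\prod_{c=2}^n\mu_c^{\,c(c+1)/2},\qquad \mu_c=\gcd\big(m,\lcm(1,\dots,c)\big).$$
Thus $[F':F]\le C_nm^n$ with $C_n$ depending only on $n$, and $[F':F]\le m^n$ if $m$ is prime to $n!$. For all $m$ and $n$ there are examples in which $[F':F]$ must be divisible by $m^n$.
\end{theo}

\begin{cor}\label{cor}
\begin{itemize}
\item[(a)] Let $E/F$ be a finite Galois extension whose inertia groups, at all valuations centred on $S$, have order dividing $m$. There is a separable extension $F'/F$ of degree at most $C_nm^n$ such that $EF'/F'$ is unramified at all valuations centred on $S$.
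\item[(b)] An abelian variety of dimension $g$ over $F$, or a curve of genus $g\ge2$, becomes semistable over a model of a separable extension of degree at most $C_nM(2g)^n$. If $S$ is a scheme over a field, degree $\exp(O_n(g))$ suffices.
\end{itemize}
\end{cor}

The closest earlier results are tame. Saltman \cite{Sa} kills the ramification of a Brauer class on a surface with two radicals. Pirutka \cite{Pi} kills that of a Galois cohomology class with $n^2$ radicals in characteristic zero; see also \cite{AAIKL}. These proofs use normal crossings divisors and Kummer theory. Rational maps to tame stacks are extended over root stacks in \cite{BV,Je,log}. For wild ramification, Esnault and Srinivas \cite{ES} bound covers in terms of the rank of a local system and a ramification divisor. Theorem \ref{stack} needs no bound on conductors and no resolution of singularities.

In Section 2 we solve the problem at a single valuation and spread the solutions over a model. In Section 3 we solve a Grunwald problem at finitely many points of codimension $c$: one general polynomial of degree $m$ reduces the monodromy there to groups of order at most $c$. Section 4 deduces Theorem \ref{stack}.

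This method costs a factor $m$ in each codimension, which is too much for Theorem \ref{main}. In Section 5 we show that elementary abelian wild monodromy can be almost entirely removed in all codimensions at once, by a single polynomial. In Section 6 we reduce the monodromy of an abelian variety to this case by an extension of degree $\exp(O_n(g))$.

\subsection{Reminders on finite monodromy groups}\label{reminders}

Fix a separable closure $F^s$. A \emph{valuation} is a valuation ring $W$ of $F^s$, of any rank, with a centre on $S$. Its inertia and decomposition groups are $I_W\subset D_W\subset\Gal(F^s/F)$. Its value group has rational rank at most $n$, by Abhyankar's inequality. Hence, if $p$ is the residue characteristic, $I_W$ is an extension of an abelian group with at most $n$ generators by a pro-$p$ group (trivial if $p=0$).

The rings $W\cap F$ form the Zariski--Riemann space $\fZ$, the inverse limit of the models of $F$. It is compact in the constructible topology, and its map to each model is closed and surjective.

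Let $\cM$ and $\xi$ be as in Theorem \ref{stack}. The diagonal of $\cM$ is finite, so an extension of $\xi$ to a normal scheme is unique up to unique isomorphism. In particular its existence is an \'etale local question.

Suppose that $\xi$ extends to a normal integral scheme $Y$ on which a Galois group $G$ acts over $S$. The extension is then equivariant. For $y\in Y$, the inertia group $G_y$ of elements fixing $y$ and acting trivially on $k(y)$ acts on the fibre of $\xi$, giving
$$\rho_y\colon G_y\longrightarrow\Aut(\xi_y).$$
These maps are compatible with equivariant morphisms. Since the diagonal is unramified and separated, the condition $\rho_y(\sigma)=1$ is open and closed on the fixed locus $Y^\sigma$.

We shall see that $\xi$ extends to every $W$. Write $\rho_W$ for the resulting homomorphism on $I_W$.

\begin{defin}
The \emph{finite monodromy group} of $\xi$ at $W$ is $\Phi_W=\rho_W(I_W)$. For $F\subset F'\subset F^s$ we put $\Phi_W(F')=\rho_W(I_W\cap\Gal(F^s/F'))$.
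\end{defin}

\begin{lem}\label{criterion}
The object $\xi$ extends to $W$, and $\ker\rho_W$ is open in $I_W$. For $F'/F$ finite, $\xi$ extends to $W\cap F'$ if and only if $\Phi_W(F')=1$. If this holds for all $W$, then $\xi$ extends to a model of $F'$.
\end{lem}
\begin{proof}
Choose an \'etale surjection $Q\to\cM$ with $Q$ affine. The valuative criterion extends $\xi$ to a valuation ring $W_1$ dominating $W$. We may take $W_1$ strictly henselian, and then the extension lifts to $Q$. The generic point of the lift is a point of the \'etale $F$-scheme $Q\times_\cM\Spec F$, so it is defined over $F^s$. The functions on $Q$ therefore take values in $F^s\cap W_1=W$. Thus $\xi$ extends to $W$, and we have a section $q$ of the \'etale $W$-scheme $Q\times_\cM\Spec W$.

Such sections correspond to points of the closed fibre, on which the automorphisms of the closed fibre of $\xi$ act freely. So $\ker\rho_W$ is the stabilizer of $q$ in $I_W$, and it is open. If $\Phi_W(F')=1$, then $q$ is defined over the strict henselization of $W\cap F'$, and $\xi$ extends to $W\cap F'$ by \'etale descent. The converse follows from uniqueness.

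An extension to $W\cap F'$ spreads to an open subset of a model. By quasi-compactness, finitely many such open sets cover a common higher model, and the extensions glue.
\end{proof}

For example, let $E/F$ be Galois with finite group $\Gamma$, let $Y$ be the normalization of $S$ in $E$, and let $\xi$ be the generic point of $[Y/\Gamma]$. Its monodromy groups are the inertia groups $\Gamma_W$ of $E/F$.

\section{Existence of local solutions}

\begin{defin}
Let $x$ be a point of a model, $R$ the henselization of its local ring, and $K$ the fraction field of $R$. A \emph{local solution of degree $m$} at $x$ consists of:
\begin{itemize}
\item[(i)] a finite Galois extension $\Omega/K$, with group $G$, such that $\xi$ extends to the integral closure of $R$ in $\Omega$; we write $G_0$ and $\rho$ for the inertia group and the homomorphism at the closed point;
\item[(ii)] a $G$-set $\Lambda$ with $m$ elements, all having the same stabilizer $G_1$ in $G_0$.
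\end{itemize}
Its \emph{type} is the pair $(\rho(G_0),\rho(G_1))$.
\end{defin}

The subgroup $\rho(G_1)$ is normal in $\rho(G_0)$. The group $\rho(G_0)$ depends only on the strict henselization at $x$, since inertia groups surject onto one another in towers.

We say that a pair $(\Phi',\Theta')$ \emph{embeds} in $(\Phi,\Theta)$ if some injective homomorphism $\Phi'\to\Phi$ sends $\Theta'$ into $\Theta$. Let $x'$ be a point above $x$ on a higher model, of $F$ or of a finite separable extension. Restricting to a subgroup of $G$ turns a local solution at $x$ into one at $x'$, of the same degree, whose type embeds in the original type.

\begin{prop}\label{local}
\begin{itemize}
\item[(1)] Suppose given, for every $W$, a $D_W$-stable subgroup $\Theta_W\subset\Phi_W$ of index dividing $m$. Then there is a model of $F$ on which every point has a local solution of degree $m$ whose type embeds in some $(\Phi_W,\Theta_W)$.
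\item[(2)] Every $W\cap F$ has an open neighbourhood in $\fZ$ on which all monodromy groups embed in $\Phi_W$.
\end{itemize}
\end{prop}
\begin{proof}
Fix $W$. Let $V=W\cap F$, with residue field $\kappa$ of characteristic $p\ge0$, and let $K$ be the fixed field of $D_W$.

We first recall why $I_W$ has a complement in $D_W$ (compare \cite{KPR}). By Zorn's lemma there is a minimal closed subgroup $C$ surjecting onto $D_W/I_W=\Gal(\kappa^s/\kappa)$. The value group of its fixed field is divisible by every prime $r\ne p$. Otherwise, adjoining an $r$-th root would give a smaller subgroup with the same residue field. Hence $C\cap I_W$ is a pro-$p$ group, trivial if $p=0$. A field of characteristic $p$ has $p$-cohomological dimension at most $1$, so $C\to\Gal(\kappa^s/\kappa)$ splits. By minimality $C\cap I_W=1$.

Let $J\subset I_W$ be the inverse image of $\Theta_W$. It is normal in $D_W$. The $D_W$-set $D_W/JC$ has $[\Phi_W:\Theta_W]$ elements, each with stabilizer $J$ in $I_W$. Let $\Lambda$ be a disjoint union of copies of it, with $m$ elements. Choose a finite Galois extension $\Omega/K$ such that the action on $\Lambda$ factors through $G=\Gal(\Omega/K)$ and $\xi$ extends to $W\cap\Omega$. Let $G_0$ be the image of $I_W$. Then $\rho_W$ induces a surjection $\rho\colon G_0\to\Phi_W$.

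The henselization of $V$ is the filtered limit of the henselian local rings of the models at the centres of $V$. So on a sufficiently high model $X$, the centre $x$ has a connected \'etale neighbourhood $(X',x')$, with $k(x')=k(x)$, over which these data are defined. That is, $\Omega/K$ comes from a $G$-extension of the function field of $X'$, and $\xi$ extends to the normalization $Y'$ of $X'$ in this extension.

The centre $o$ of $W$ on $Y'$ is fixed by $G$, so it is the only point above $x'$. Each $\sigma\notin G_0$ moves the residue of some element of $W\cap\Omega$. For $X$ high enough these finitely many elements are regular at $o$, so the inertia group of $o$ is $G_0$. After removing from $X'$ a closed set that misses $x'$, we obtain
\begin{equation}\label{spread}
G_y\subset G_0\quad\text{and}\quad\ker\rho_y=G_y\cap\ker\rho\qquad\text{for all }y\in Y'.
\end{equation}
Any valuation centred in the open image of $X'$ lifts to $X'$, invariantly under its inertia group, and then lifts to $Y'$. So (\ref{spread}), applied with $\Theta_W=\Phi_W$, proves (2).

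The map $X'\to X$ has a section over a dense open subset $Z_V$ of $\overline{\{x\}}$. If a point of a higher model lies above $Z_V$, the spectrum of its henselian local ring therefore maps to $X'$. By (\ref{spread}), pulling back $Y'$ and $\Lambda$ gives a local solution whose type embeds in $(\Phi_W,\Theta_W)$. The inverse images of the sets $Z_V$ are constructible and cover $\fZ$, so finitely many of them do. A model dominating the corresponding models satisfies (1).
\end{proof}

\section{A Grunwald problem in codimension $c$}

Let $\cC$ be a nonempty class of finite groups, closed under isomorphisms and subgroups. This section proves the following statement.

\begin{prop}\label{step}
Let $X$ be a model of $F$ with a local solution of degree $m$ at every point. Let $c\ge1$, and suppose that $\Phi_W\in\cC$ whenever the centre of $W$ on $X$ has codimension less than $c$. Let $(k,b)$ be either $(1,c)$ or $(c,1)$.

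Then there is a separable extension $F'/F$ of degree at most $m^k$ with the following property. Let the centre of $W$ have codimension $c$, with local solution of type $(\Phi,\Theta)$. Then either $\Phi_W\in\cC$, or $\Phi_W(F')$ embeds in a subgroup $\Psi\subset\Phi$ that has a normal subgroup $\Delta\in\cC$ with
$$[\Psi:\Delta(\Psi\cap\Theta)]\le b.$$
\end{prop}

Let $Z\subset X$ be the set of centres of valuations with $\Phi_W\notin\cC$. It is closed by Proposition \ref{local}(2). Its points of codimension $c$ are generic points of $Z$, so there are finitely many. If there are none, we take $F'=F$.

Apply Proposition \ref{local}(1) over the base $X\setminus Z$ with $\Theta_W=\Phi_W$, and extend the resulting model to a model $\widetilde X\to X$. Let $\cL$ be an ample invertible sheaf on $\widetilde X$, viewed as a subsheaf of the constant sheaf $F$.

Fix a point $\eta\in Z$ of codimension $c$. Let $R\subset K\subset\Omega\subset F^s$, $G$, $G_0$, $G_1$, $\rho$ and $\Lambda$ be the data of its local solution, and let $\fm$ be the maximal ideal of $R$. Let $L$ be the \'etale $K$-algebra with $\Hom_K(L,\Omega)=\Lambda$. The scheme
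$$T=\widetilde X\times_X\Spec R$$
is normal and integral, and it is projective and birational over $R$. The complement $T^\circ$ of its closed fibre has dimension at most $c-1$. Let $U$ and $Y$ be the normalizations of $T$ in $L$ and $\Omega$. Each $\tau\in\Lambda$ defines a morphism $Y\to U$. We need two facts.
\begin{itemize}
\item[(A)] If $y\in Y$ lies over $T^\circ$, then $\rho(G_y)\in\cC$. Indeed, $\rho$ and $\rho_y$ have the same kernel on $G_y$ by the open and closed property of \S\ref{reminders}. The map $T\to\widetilde X$ preserves strict henselizations and sends $T^\circ$ above $X\setminus Z$. So $\rho_y(G_y)\in\cC$ by the choice of $\widetilde X$.
\item[(B)] If $\tau$ and $\tau'$ send $y$ to the same $k(y)$-valued point of $U$, then $\tau'\in G_y\tau$. This holds because the components of $U$ are quotients of $Y$ by subgroups of $G$, and the geometric fibres of such a quotient are orbits.
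\end{itemize}
After replacing $\cL$ by a power, the same for all $\eta$, the direct image of $\cL|_U$ on $T$ is generated by the finite $R$-module $N=H^0(U,\cL)\subset L$.

\subsection{Sections in general position}

\begin{lem}\label{position}
There are $x_1,\dots,x_k\in N$ such that, on each geometric fibre of $U$ over $T^\circ$, some $x_j$ takes each value at no more than $b$ points.
\end{lem}
\begin{proof}
If $\fq\neq\fm$ is prime, then $R/\fq$ is infinite. We use B.~H.~Neumann's lemma that a group is not a finite union of cosets of subgroups of infinite index.

Let $(k,b)=(1,c)$. Let $D$ be the scheme of $(c+1)$-tuples of distinct points in a fibre of $U$ over $T^\circ$. It has dimension at most $c-1$. Choose generators $e_1,\dots,e_r$ of $N$. Taking differences of values gives a surjection $\cO_D^r\to\cL^{\oplus c}$. Its kernel is a closed subscheme of $\mathbf A^r_D$ of dimension at most $(c-1)+(r-c)=r-1$.

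Cut this subscheme successively by equations $t_i=a_i$, where $t_i$ is the $i$-th coordinate and $a_i\in R$. At each stage, each generic point lies over a prime $\fq\neq\fm$ and satisfies the next equation for at most one class of $a_i$ modulo $\fq$. So we can make the dimension drop at each stage. After $r$ stages nothing is left, and $x_1=\sum a_ie_i$ works.

Let $(k,b)=(c,1)$. The sections that agree at two given distinct points of a geometric fibre over $T^\circ$ form a subgroup of infinite index. So some section is injective on any finite set of such fibres. The locus where a section fails to be injective on fibres is constructible. Put $Z_0=T^\circ$. Choose $x_j$ injective over the generic points of $Z_{j-1}$, and let $Z_j$ be the closure of its failure locus in $Z_{j-1}$. The dimension drops each time, so $Z_c=\emptyset$.
\end{proof}

\subsection{Approximation}

Put $P_j(t)=\prod_{\tau\in\Lambda}(t-\tau x_j)$. Its coefficient of $t^{m-i}$ lies in $H^0(T,\cL^i)$. The next lemma replaces Krasner's lemma. The precision it requires does not depend on the valuation.

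\begin{lem}\label{krasner}
There is an integer $\nu$ with the following property. Let $P'_1,\dots,P'_k\in F[t]$ be monic and separable of degree $m$, and suppose that the coefficient of $t^{m-i}$ in $P'_j-P_j$ lies in $\fm^\nu H^0(T,\cL^i)$ for all $i,j$. Let $\alpha_j$ be any root of $P_j'$, and let $F'=F(\alpha_1,\dots,\alpha_k)$. Then, for every $W$ dominating $R$, the group $\Phi_W(F')$ embeds in a group $\Psi$ as in Proposition \ref{step}.
\end{lem}
\begin{proof}
To a subgroup $H\subset G_0$ and a tuple $(\tau_j)\in\Lambda^k$, attach the ideal
$$\fd=\sum_{\sigma\in H}\sum_j(\sigma\tau_jx_j-\tau_jx_j)\,\cL^{-1}\subset\cO_Y.$$
Call $(H,(\tau_j))$ \emph{admissible} if $V(\fd)$ contains a point $y$ that lies over $T^\circ$ and is stable under $H$.

Suppose the pair is admissible. Then $H$ normalizes $G_y$, so $H'=HG_y$ is a subgroup of $G_0$. Choose $j$ as in Lemma \ref{position} for the fibre below $y$. The section $x_j$ has the same value at the images of $y$ under all the $\sigma\tau_j$ with $\sigma\in H$. By (B), the set $H'\tau_j$ is therefore a union of at most $b$ orbits of $G_y$. This means that $[H':G_y(H'\cap G_1)]\le b$. By (A), the groups $\Psi=\rho(H')\supset\rho(H)$ and $\Delta=\rho(G_y)$ have the required properties.

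Now take any pair. For $a\ge1$, consider the set of $H$-stable valuation rings $O$ of $\Omega$ that dominate $R$ and satisfy $\fd O\subset\fm^aO$. These sets decrease with $a$, and they are closed in the constructible topology. If none is empty, compactness gives an $O$ with $\fd O\subset\bigcap_a\fm^aO$. This intersection is an $H$-stable prime ideal of $O$ that does not contain $\fm$. Its image in $Y$ shows that the pair is admissible. There are finitely many pairs, so we can choose one $a$ for which the set is empty for every inadmissible pair. Put $\nu=ma$.

Let $W$ dominate $R$, so that $D_W\subset\Gal(F^s/K)$. Let $s\in K$ generate $\cL$ at the centre of $W$ on $T$. The monic polynomials $s^{-m}P'_j(st)$ and $s^{-m}P_j(st)$ have coefficients in $W$ and are congruent modulo $\fm^\nu W$. Hence $\alpha_j/s\in W$, and
$$\prod_\tau\frac{\alpha_j-\tau x_j}{s}\in\fm^{ma}W.$$
So for some $\tau_j$ we have $(\alpha_j-\tau_jx_j)/s\in\fm^aW$. Let $H\subset G_0$ be the image of $I_W\cap\Gal(F^s/F')$. Elements of the latter group fix $\alpha_j$ and $s$ and preserve $\fm^aW$. It follows that $\fd W\subset\fm^aW$. Thus $(H,(\tau_j))$ is admissible. Finally $\Phi_W(F')\simeq\rho(H)$.
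\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Let $R_0$ be the semilocal ring of $X$ at all the points $\eta$, and let $N_i=H^0(\widetilde X\times_X\Spec R_0,\cL^i)\subset F$. For each $\eta$ we have $H^0(T,\cL^i)=N_i\otimes_{R_0}R$. The Chinese remainder theorem in the modules $N_i$ gives polynomials $P'_j\in F[t]$ satisfying the congruences of Lemma \ref{krasner} at every $\eta$. Each coefficient can still vary in an infinite set, so we can make the discriminants nonzero.

Let $F'$ be generated by one root of each $P'_j$. Every valuation centred at $\eta$ is conjugate under $\Gal(F^s/F)$ to one dominating $R$. Lemma \ref{krasner} holds for all choices of roots, so it applies to all these valuations.
\end{proof}

\section{The bound for Deligne--Mumford stacks}

We begin with a cruder bound, in three forms. The last two are needed in Section 6.

\begin{prop}\label{crude}
Suppose given, for every $W$, a $D_W$-stable subgroup $\Theta_W\subset\Phi_W$ of index dividing $m$. In each of the following cases there is a separable extension $F'/F$ of degree at most $m^{n(n+1)/2}$ with the stated property.
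\begin{itemize}
\item[(1)] If all $\Theta_W$ are trivial, then all $\Phi_W(F')$ are trivial.
\item[(2)] If all $\Theta_W$ are abelian, then all $\Phi_W(F')$ are nilpotent of class at most $n$.
\item[(3)] If all $\Theta_W$ are central of squarefree exponent, then all $\Phi_W(F')$ are abelian of squarefree exponent.
\end{itemize}
\end{prop}
\begin{proof}
Start from the model $X$ of Proposition \ref{local}(1). For $c=1,\dots,n$, apply Proposition \ref{step} with $(k,b)=(c,1)$, and replace $X$ by its normalization in the new field. This preserves codimensions and local solutions. The hypothesis holds for $c=1$, since only the trivial valuation is centred at the generic point.

At stage $c$, let $\cC$ consist of the trivial groups in case (1), the groups of class at most $c-1$ in case (2), and the abelian groups of squarefree exponent in case (3). Since $b=1$, the group $\Psi$ is the product of its normal subgroups $\Delta$ and $\Psi\cap\Theta$. It is therefore trivial in case (1), of class at most $c$ in case (2) by Fitting's theorem, and abelian of squarefree exponent in case (3). The total degree is at most $m^{1+\dots+n}$.
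\end{proof}

\begin{proof}[Proof of Theorem \ref{stack} and Corollary \ref{cor}(a)]
Take $\Theta_W=1$ and argue by induction on $c$ as above. Suppose the monodromy is trivial at centres of codimension less than $c$. Apply Proposition \ref{step} with $(k,b)=(1,c)$. After an extension of degree at most $m$, the groups at centres of codimension $c$ have order at most $c$. Their orders also divide $m$, so they divide $\mu_c$.

Only finitely many points of codimension $c$ on the normalization still carry monodromy. Apply Proposition \ref{crude}(1) over their semilocal scheme, which has dimension $c$. An extension of degree at most $\mu_c^{c(c+1)/2}$ removes the remaining monodromy there. After stage $n$, Lemma \ref{criterion} gives the upper bound. Corollary \ref{cor}(a) is the case $\cM=[Y/\Gamma]$.

For the examples, let $\cM$ be the stack of $m$-th roots of a hyperplane in $\mathbf P^n_{\mathbf C}$, and let $\xi$ be its generic point. If $\xi$ extends to a model of $F'$, the pull-back of $\cO(1)$ is the $m$-th power of an invertible sheaf $\mathcal N$. Taking top intersection numbers gives $[F':F]=m^n\,c_1(\mathcal N)^n$.
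\end{proof}

\section{Elementary abelian wild monodromy}

Let $\Sigma$ be a finite nonempty set of primes and $\Z_\Sigma$ the semilocalization of $\Z$ at $\Sigma$. In this section $S$ is projective and flat over $\Z_\Sigma$. The closed fibres of its models have dimension $n-1$.

\begin{prop}\label{additive}
Let $E/F$ be a finite Galois extension with group $\Gamma$ whose inertia groups are abelian of squarefree exponent. For each $p\in\Sigma$, suppose that:
\begin{itemize}
\item[(i)] the inertia groups have $p$-rank at most $k_p$;
\item[(ii)] $F$ contains the $p$-th roots of unity, and a number field all of whose residue degrees at $p$ exceed $2k_p$.
\end{itemize}
Then there is an extension $F'/F$ of degree at most
$$m=\prod_{p\in\Sigma}p^{\,k_p+2n(n+1)}$$
such that, at every valuation of residue characteristic $p\in\Sigma$, the inertia group of $EF'/F'$ has $p$-rank less than $2n$.
\end{prop}

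We construct a bundle of affine lines on which wild inertia acts almost faithfully by translations, and then a multisection of degree $m$ of this bundle.

\subsection{The choice of a model}

For a model $X$ of $F$, let $\pi\colon Y\to X$ be the normalization in $E$. For $y\in Y$, let $\Gamma_y$ be the inertia group and $B_y$ the strict henselization. The coherent sheaves
$$\cH=H^1(\Gamma,\pi_*\cO_Y),\qquad\cH_p=H^1(\Gamma,\pi_*\cO_Y/p)$$
have \'etale stalks $H^1(\Gamma_y,B_y)$ and $H^1(\Gamma_y,B_y/p)$. The $p$-th power map gives a $p$-linear endomorphism $\varphi$ of $\cH_p$.

A character $\chi\in\Hom(\Gamma_y,\F_p)$ defines a $\varphi$-invariant germ of $\cH_p$. Fix a primitive $p$-th root of unity $\zeta\in F$. Call $\chi$ a \emph{unit character} if some $v\in B_y^\times$ satisfies $\sigma v=\zeta^{\chi(\sigma)}v$ for all $\sigma\in\Gamma_y$.

\begin{lem}\label{model}
There is a model $X$ on which every $\Gamma_y$ embeds in the inertia group of a valuation and on which the following hold for each $p\in\Sigma$.
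\begin{itemize}
\item[(1)] The unit characters have codimension at most $n$ in every $\Hom(\Gamma_y,\F_p)$.
\item[(2)] There are a coherent sheaf $\cA_p$ with a $p$-linear endomorphism $\varphi$ and a $\varphi$-equivariant map $\cA_p\to\cH_p$ whose image contains all characters. \'Etale locally,
$$\cA_p=\bigoplus_{j=1}^{k_p}(\cO_X/d_j)\,e_j,\qquad\varphi e_j=e_j,\qquad d_{k_p}\mid\dots\mid d_1\mid p.$$
\end{itemize}
\end{lem}
\begin{proof}
The first property holds on some model $X_0$ by Proposition \ref{local}, and then on all higher models. It implies that characters of subgroups of $\Gamma_y$ extend to $\Gamma_y$.

At a valuation with value group $\Upsilon$ on $F$, Kummer theory attaches to each $\chi$ a nonzero eigenvector $v$ in the fraction field of the strict henselization. The value of $v$ defines a homomorphism from the character group to $p^{-1}\Upsilon/\Upsilon$, which has dimension at most $n$. On its kernel, $v$ can be chosen to be a unit. These finitely many units spread to an \'etale neighbourhood of the centre on a high enough model. Because characters extend, (1) then holds near that centre, and above it on every higher model. Quasi-compactness of $\fZ$ gives (1).

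Over an \'etale neighbourhood of a point of $X_0$, the cover is induced from a $\Gamma_y$-cover. Let $\mathfrak a_\chi$ be the annihilator of $\chi$ in $\cH_p$, and form
$$\big(\Hom(\Gamma_y,\F_p)\otimes\cO_{X_0}\big)\Big/\sum_\chi\mathfrak a_\chi\,\chi,\qquad\varphi(f\chi)=f^p\chi.$$
At a nearby point, $\mathfrak a_\chi$ is the unit ideal whenever $\chi$ is trivial on the smaller inertia group. So the construction commutes with localization and defines a coherent sheaf on $X_0$. We take for $\cA_p$ its pull-back to a higher model. Its image in $\cH_p$ still contains all characters, since characters extend.

Over a strictly henselian valuation ring, the $\mathfrak a_\chi$ become principal and totally ordered. Build a basis of characters by choosing at each step, outside the span of the earlier ones, a character with the largest ideal. In this basis, taken in reverse order, the relations are diagonal and have the form in (2); we pad with $d_j=1$ if necessary. Only finitely many divisibility relations are involved. So this form spreads to a neighbourhood on a model, and it is stable under pull-back. Quasi-compactness gives (2).
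\end{proof}

Fix such an $X$ and a projective embedding of it. For a large integer $d$, view $\cL=\cO_X(d)$ as a subsheaf of $F$, and put $E_j=H^0(Y,\cL^j)\subset E$. By Serre's vanishing theorem, for $d$ large and all $j\ge1$, the sheaf $\cL^j$ has no higher cohomology on $Y$, and
\begin{equation}\label{serre}
H^1(\Gamma,E_j)=H^0(X,\cH(jd)),\qquad H^1(\Gamma,E_j/p)=H^0(X,\cH_p(jd)).
\end{equation}

\subsection{A general cocycle}

\begin{lem}\label{cocycle}
For all large $d$ there is a cocycle $\sigma\mapsto c_\sigma$ of $\Gamma$ with values in $E_1$ such that, for each $p\in\Sigma$:
\begin{itemize}
\item[(1)] the class of $(c_\sigma^p\bmod p)$ comes from a section of $\cA_p(pd)$;
\item[(2)] for every $y\in Y$ of characteristic $p$, the kernel of the homomorphism $\sigma\mapsto c_\sigma(y)$ on $\Gamma_y$ has $p$-rank less than $2n$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\cH'\subset\cH$ consist of the classes whose $p$-th power modulo $p$ lies in the image of $\cA_p$ for each $p$. It is an intersection of kernels of $p$-linear maps, so it is coherent and its formation commutes with \'etale localization.

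Let $\chi$ be a unit character at a point $y$ of characteristic $p$. The cocycle
$$\frac{\sigma v-v}{\zeta-1}=v\,(1+\zeta+\dots+\zeta^{\chi(\sigma)-1})$$
has $p$-th power congruent to $v^p\chi(\sigma)$ modulo $p$, and $v^p$ is invariant. So it defines a germ of $\cH'$. Its value at $y$ is $v(y)\chi$.

For each subgroup $H\simeq(\Z/p)^{2n}$ of $\Gamma$, let $Y_H$ be the reduced fixed locus of $H$ in $Y_{\F_p}$. Restricting cocycles to $H$ and evaluating gives a linear map $\cH'|_{Y_H}\to\Hom(H,\cO_{Y_H})$. By Lemma \ref{model}(1), it has rank at least $2n-n=n$ at every point, while $\dim Y_H\le n-1$. By (\ref{serre}) it suffices to find a section of $\cH'(d)$ whose image vanishes nowhere on any $Y_H$.

We use Poonen's closed point sieve \cite{Po}. Choose generators $\theta_1,\dots,\theta_r$ of some $\cH'(d_0)$, and consider $\sum s_l\theta_l$, where the $s_l$ are forms of degree $\delta=d-d_0$. By the Chinese remainder theorem we may treat each $p$ separately. Choose the $s_l$ modulo $p$ uniformly at random.

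Consider first a closed point of $X_{\F_p}$ of degree $e\le\delta$. Forms of degree $\delta$ surject onto its residue field, and an inertia group above it has at most $p^{2nk_p}$ subgroups $H$. So failure above this point has probability at most $p^{2nk_p-ne}$, which is less than $1$ by (ii). There are $O(p^{e(n-1)})$ points of degree $e$, so these bounds are summable. The conditions at any fixed finite set of points are independent for large $\delta$. Hence the probability of success at all points of degree at most $\delta$ is bounded away from zero as $\delta\to\infty$.

It remains to show that failure at a point of larger degree has probability $o(1)$. Cover $Y_H$ by finitely many affine open sets on each of which a homogeneous coordinate and an $n\times n$ minor are invertible. On such a set, vanishing implies $n$ equations $s_i=f_i$, where the $f_i$ are regular functions depending only on the other $r-n$ forms. Fix those forms and impose the $n$ equations one at a time. By B\'ezout's inequality there are $O(\delta^{n-1})$ irreducible components at each stage.

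Call a component \emph{large} unless its image in $X$ is a closed point of degree at most $\delta$. The restrictions of forms of degree $\delta$ to a large component span a space of dimension at least $\delta$. So the next equation holds identically on it with probability at most $p^{-\delta}$. Thus, with probability $1-O(\delta^{n-1}p^{-\delta})$, the maximal dimension of a large component drops at every stage, and none remains after $n$ stages.
\end{proof}

\subsection{An additive equation modulo $p$}

Killing a cohomology class by means of a Frobenius equation is a familiar device in characteristic $p$; see for instance \cite{HL}. Here we need an equation of controlled degree.

\begin{lem}\label{relation}
Let $k=k_p$. For $e$ large, every section $\beta$ of $\cA_p(e)$ satisfies an equation
$$\varphi^k\beta=\sum_{i<k}a_i\,\varphi^i\beta,\qquad a_i\in H^0\big(X,\cO_X((p^k-p^i)e)\big).$$
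\end{lem}
\begin{proof}
Choose generators $\beta_1,\dots,\beta_r$ of some twist of $\cA_p$. For $e$ large we can write $\beta=\sum z_l\beta_l$ with forms $z_l$.

First regard the $z_l$ as indeterminates, and work over a strictly henselian local ring $R$ of $X_{\F_p}$, with $\cO(1)$ trivialized. Then $\beta=\sum y_je_j$, where the $y_j\in R[z]$ are linear forms. Call an additive polynomial $\sum a_it^{p^i}$ over $R[z]$ a \emph{relation} if $\sum a_i\varphi^i\beta=0$. This means that it kills $y_j$ modulo $d_j$ for every $j$. The polynomials
$$\Pi_j(t)=\prod_{\lambda\in\F_p^j}(t-\lambda_1y_1-\dots-\lambda_jy_j)$$
are additive and monic of degree $p^j$. The polynomial $\Pi_k$ is a relation, and so is $d_{j+1}\Pi_j$ for $j<k$.

Conversely, a relation of degree at most $p^j$, with $j<k$, vanishes modulo $d_{j+1}$. To see this we may assume that $d_{j+1}$ is not a unit. Since the $\beta_l$ generate, the forms $y_1,\dots,y_{j+1}$ are then linearly independent over the residue field. The relation kills them modulo $d_{j+1}$. The Moore determinant $\det(y_h^{p^i})$, with $1\le h\le j+1$ and $0\le i\le j$, is a product of nonzero $\F_p$-linear combinations of these forms. Each factor has a unit coefficient, so the determinant is not a zero divisor in $(R/d_{j+1})[z]$. This proves the claim. By induction on $j$, the relations of degree at most $p^j$ are spanned by $d_1\Pi_0,\dots,d_{j+1}\Pi_j$.

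Now substitute the given forms for the $z_l$. The images of the relations of degree less than $p^k$ form a coherent subsheaf
$$\mathcal K\subset\bigoplus_{i<k}\cO_{X_{\F_p}}((p^k-p^i)e).$$
The images of the monic relations of degree $p^k$ form a torsor under $\mathcal K$. Because the $\Pi_j$ are monic, the filtration of $\mathcal K$ by degree has graded pieces
$$(d_{j+1}\cO_X/p\cO_X)\otimes\cO_X((p^k-p^j)e),\qquad0\le j<k.$$
The ideal $d_{j+1}\cO_X$ is the annihilator of $\bigwedge^{j+1}\cA_p$, so it is globally defined and independent of $e$ and $\beta$. Hence $H^1(X,\mathcal K)=0$ for $e$ large, and the torsor has a section. For $e$ large its coefficients lift from $X_{\F_p}$ to $X$.
\end{proof}

\subsection{Lifting the equation}

\begin{proof}[Proof of Proposition \ref{additive}]
Take $d$ large and $(c_\sigma)$ as in Lemma \ref{cocycle}. Since $H^1(\Gamma,E)=0$, we have $c_\sigma=\sigma x-x$ for some $x\in E$. Let $\Gamma$ act on the polynomial ring $E[u]$, fixing $u$, and put $t=u-x$. Then $\sigma t=t-c_\sigma$, so
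$$\cP=\bigoplus_{i<m}E_{m-i}\,t^i$$
is a $\Gamma$-module. Let $\omega\in H^1(\Gamma,\cP)$ be the class of $\sigma\mapsto\sigma(t^m)-t^m$. We show that $\omega=0$. Fix $p\in\Sigma$, and put $k=k_p$ and $\gamma=2n(n+1)$.

\emph{The class $\omega$ is divisible by $p^\gamma$.} Lemmas \ref{cocycle}(1) and \ref{relation}, with (\ref{serre}), give a polynomial $Q(t)=t^{p^{k+1}}-\sum_{i<k}a_it^{p^{i+1}}$ with invariant coefficients and an element $b\in E_{p^{k+1}}$ such that $Q(c_\sigma)\equiv\sigma b-b \pmod p$. Give $E_j$ degree $j$ and $t$ degree $1$. Then $Q(t)+b$ is homogeneous, and it is invariant modulo $p$ because $Q$ is additive modulo $p$.

The integer $m/p^{k+1}$ is divisible by $p^{\gamma-1}$. So $(Q(t)+b)^{m/p^{k+1}}$ is an element of $t^m+\cP$ that is invariant modulo $p^\gamma\cP$. As $\cP$ is torsion free, the claim follows.

\emph{The $p$-primary part of $H^1(\Gamma,\cP)$ is killed by $p^\gamma$.} The module $\cP$ is the space of sections of the equivariant vector bundle $\bigoplus_{i<m}\cL^{m-i}t^i$ on $Y$, which has no higher cohomology. Cover $X$ by $n+1$ affine open sets. The \v Cech complex is then a resolution of $\cP$ with $n+1$ terms. It suffices to show that $p^{2n}$ kills the $p$-primary Tate cohomology of each term.

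This can be checked after strict henselization at points of characteristic $p$. By Shapiro's lemma and restriction to the Sylow $p$-subgroup $P$ of $\Gamma_y$, we are reduced to the Tate cohomology of $P$ acting on the polynomials of degree less than $m$ in $B_y[t]$.

The polynomial $\Pi=\prod_{\sigma\in P}(t-c_\sigma)$ is monic and $P$-invariant, and its degree divides $m$. So our module is isomorphic to $B_y[t]/(\Pi^{m/|P|})$. This is a product of local rings, indexed by the distinct values $c_\sigma(y)$. The group $P$ permutes them transitively, with stabilizer $\{\sigma\in P: c_\sigma(y)=0\}$. By Lemma \ref{cocycle}(2) the order of this stabilizer divides $p^{2n}$, and Shapiro's lemma gives the claim.

The group $H^1(\Gamma,\cP)$ is a torsion $\Z_\Sigma$-module, so the two claims give $\omega=0$. Thus $t^m+\cP$ contains an invariant element, which is a monic polynomial of degree $m$ in $F[u]$. Let $\alpha$ be a root of it, and let $F'=F(\alpha)$.

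Let $W$ have residue characteristic $p\in\Sigma$ and centre $y\in Y$. Let $s\in F$ generate $\cL$ at $\pi(y)$. The equation shows that $(x-\alpha)/s\in W$. If $\sigma\in I_W$ fixes $\alpha$, then $c_\sigma/s=(\sigma-1)\big((x-\alpha)/s\big)$ lies in the maximal ideal of $W$. So $c_\sigma(y)=0$, and Lemma \ref{cocycle}(2) concludes the proof.
\end{proof}

\section{Abelian varieties and curves}

\subsection{The monodromy groups}

We use the toroidal compactifications of Faltings and Chai \cite[IV.5.7, IV.6.7, IV.6.9]{FC}, for a smooth admissible cone decomposition, through the following properties.
\begin{itemize}
\item[(FC1)] The moduli stack of principally polarized abelian varieties of dimension $h$ is open in a Deligne--Mumford stack $\overline{\mathbf A}_h$, proper over $\Z$. The universal abelian scheme extends to a semi-abelian scheme on $\overline{\mathbf A}_h$. The automorphism group of a geometric point acts faithfully on the corresponding fibre. (By the description of the boundary strata, an automorphism is determined by its actions on the abelian part and on the characters of the toric part.)
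\item[(FC2)] For a prime $\ell\ge3$, the cover given by full level $\ell$ structures extends over $\Z[1/\ell]$ to a finite cover of $\overline{\mathbf A}_h$ by a proper algebraic space. \'Etale locally, its components are obtained by extracting $\ell$-th roots of the equations of the boundary divisors.
\end{itemize}

Let $A$ be an abelian variety of dimension $g$ over $F$. By Zarhin's trick, $A^\sharp=(A\times A^\vee)^4$ has a principal polarization, so it defines $\xi\in\overline{\mathbf A}_{8g}(F)$. Over a normal base, homomorphisms between the generic fibres of semi-abelian schemes extend uniquely (\cite[I.2.7]{FC}, and a passage to the limit for valuation rings). Applying this to idempotents, we see that $A$ and $A^\vee$ extend to semi-abelian schemes wherever $\xi$ extends.

Put $e_g=\lcm(1,\dots,4g)$. By Chebyshev's estimate, $\log e_g=O(g)$.

\begin{lem}\label{groups}
Let $\Phi_W$ be a monodromy group of $\xi$.
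\begin{itemize}
\item[(1)] Its order divides $M(2g)$, and its exponent divides $e_g$.
\item[(2)] For $p$ odd, its $p$-subgroups embed in $\Z/p\Z\wr\mathfrak S_k$, where $k=\lfloor2g/(p-1)\rfloor$.
\end{itemize}
\end{lem}
\begin{proof}
Let $A_0$ be the closed fibre of the semi-abelian extension of $A$ to $W$. A polarization of $A$ gives an equivariant isogeny from $A_0$ to the corresponding fibre for $A^\vee$. So by (FC1), $\Phi_W$ acts faithfully on $A_0$. For every prime $q$ other than the residue characteristic, it then acts faithfully on the Tate module $T_qA_0$. This module has rank at most $2g$, and the characteristic polynomials have integer coefficients.

The first assertion of (1) is now Schur's extension of Minkowski's theorem \cite{Se}. An element of prime power order $r^a$ satisfies $r^{a-1}(r-1)\le2g$, so $r^a\le4g$. This gives the second.

For (2), take $q$ to be odd and a primitive root modulo $p^2$. Both $\Phi_W$ and $\Z/p\Z\wr\mathfrak S_k\subset\mathrm{GL}_{2g}(\Z)$ embed in $\mathrm{GL}_{2g}(\F_q)$. The Sylow $p$-subgroups of $\mathrm{GL}_{2g}(\F_q)$ and of the wreath product have the same order $p^{r(2g,p)}$ (see \cite{Se} and \cite[\S3]{Ph1}). Sylow's theorem concludes.
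\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}(b)]
Apply Theorem \ref{stack} with $m=M(2g)$. If $S$ lies over a field of characteristic $p>0$, the structure of inertia recalled in \S\ref{reminders} allows $m=p^{r(2g,p)}e_g^n\le16^ge_g^n$. Over a field of characteristic zero it allows $m=e_g^n$.

For a curve, use the stack of stable curves. The automorphisms of a stable curve act faithfully on its $\mathrm{Pic}^0$ \cite[Theorem 1.13]{DM}. So once the Jacobian extends to a semi-abelian scheme over a model, all monodromy groups of the curve are trivial, and Lemma \ref{criterion} applies.
\end{proof}

The last lemma says that a wild monodromy group is close to being elementary abelian. Bounds of the kind used in its second part are studied in \cite{CS}.

\begin{lem}\label{index}
Let $p$ be odd and let $P$ be a $p$-subgroup of $\Z/p\Z\wr\mathfrak S_k$, where $k=\lfloor2g/(p-1)\rfloor$.
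\begin{itemize}
\item[(1)] $P$ has a characteristic abelian subgroup of index at most $p^{4g/(p-1)^2}$.
\item[(2)] If $P$ has class at most $n$, the subgroup of central elements of order dividing $p$ has index at most $p^{\lambda_ng/p^2}$, where $\lambda_n$ depends only on $n$.
\end{itemize}
\end{lem}
\begin{proof}
The abelian subgroup $P\cap(\Z/p\Z)^k$ has index at most $p^{k/(p-1)}$. The Chermak--Delgado theorem \cite[Theorem 1.41]{Is} gives a characteristic abelian subgroup whose index is at most the square of this. This proves (1).

For (2), first let $Q$ be a transitive $p$-group of degree $p^j$ and class at most $n$. Join a point stabilizer to $Q$ by a chain of subgroups with successive indices $p$, and choose one new element at each step. The resulting elements $t_1,\dots,t_j$ generate a transitive subgroup, so their centralizer has order at most $p^j$. Let $(Q_i)$ be the lower central series. The fibres of the map
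$$Q_i\longrightarrow Q_{i+1}^{\,j},\qquad a\longmapsto([a,t_1],\dots,[a,t_j])$$
lie in cosets of that centralizer. Hence $|Q_i|\le p^j|Q_{i+1}|^j$, and $\log_p|Q|\le j+\dots+j^n\le nj^n$.

Now $P$ acts faithfully on $pk\le3g$ points. Let $P_1$ be the kernel of its action on the orbits of size at least $p^2$. On each remaining orbit $P$ acts through a group of order dividing $p$. So $P_1$ is central and is killed by $p$. Summing over the large orbits gives
$$\log_p[P:P_1]\le3g\,\max_{j\ge2}\frac{nj^n}{p^j}\le\frac{\lambda_ng}{p^2}.\qedhere$$
\end{proof}

\subsection{The Minkowski bound in dimension $n$}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be a projective model of $F$ over $\Z$. Let $\Sigma$ be the set of primes up to $2g+1$, and choose a prime $\ell$ with $2g+1<\ell\le4g+2$. Put $E=F(A^\sharp[\ell])$. We enlarge $F$ in several steps, replacing $E$ by the compositum each time.

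We work first over $S\otimes\Z_\Sigma$, with the inertia groups $\Gamma_W$ of $E/F$. By (FC2), $\Gamma_W$ is an extension of $\Phi_W$ by an elementary abelian $\ell$-group. Hence its wild subgroup $P_W$ embeds in $\Phi_W$, and the index of $P_W$ divides $(\ell e_g)^n$.

\emph{Step 1.} In odd residue characteristic, let $\Theta_W\subset P_W$ be the subgroup of Lemma \ref{index}(1). Otherwise let $\Theta_W=1$. These subgroups are characteristic in $\Gamma_W$, and their indices divide
$$(\ell e_g)^n\,2^{4g}\prod_{p>2}p^{\lfloor4g/(p-1)^2\rfloor}.$$
This number is $\exp(O_n(g))$, because $\sum p^{-2}\log p$ converges. By Proposition \ref{crude}(2), after an extension of degree $\exp(O_n(g))$ all $\Gamma_W$ are nilpotent of class at most $n$.

\emph{Step 2.} In odd residue characteristic, now let $\Theta_W\subset P_W$ be the subgroup of Lemma \ref{index}(2). Otherwise let $\Theta_W=1$. Since $\Gamma_W$ is nilpotent, $\Theta_W$ is central in it. The indices again divide a number of size $\exp(O_n(g))$. By Proposition \ref{crude}(3), after an extension of degree $\exp(O_n(g))$ all $\Gamma_W$ are abelian of squarefree exponent.

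\emph{Step 3.} Put $k_p=r(2g,p)$, which is less than $4g$. Adjoin the $p$-th roots of unity for all $p\in\Sigma$, and a number field of degree $8g$ in which every $p\in\Sigma$ is inert. This costs $\exp(O(g))$. Proposition \ref{additive} now gives an extension of degree at most
$$M(2g)\prod_{p\le2g+1}p^{2n(n+1)}=M(2g)\exp(O_n(g)),$$
after which $|P_W|$ divides $p^{2n}$ in every residue characteristic $p\in\Sigma$.

\emph{Step 4.} Return to the base $S$ and the groups $\Phi_W$. In residue characteristic outside $\Sigma$ they are tame, by Lemma \ref{groups}(1). So all their orders now divide $e_g^{3n}$. By Theorem \ref{stack}, after a last extension of degree at most $C_ne_g^{3n^2}$, the object $\xi$ extends to a model, and so does $A$.

The product of these degrees is $M(2g)\exp(O_n(g))$, which is the upper bound. The case of curves follows as in the proof of Corollary \ref{cor}(b).

For the lower bound, \cite{Ph2} provides an abelian variety $A$ over a number field $K$ with $\lcm_v|\Phi_{A,v}|\ge2^{1-g}M(2g)$. Take $F=K(t_1,\dots,t_{n-1})$, and suppose that $A$ becomes semistable over a model of $F'$. The inertia group of the Gauss extension of $v$ has the same image on the Tate module as that of $v$. By Grothendieck's criterion, the stabilizers for its action on $\Hom_F(F',F^s)$ act unipotently. So the size of each orbit is divisible by $|\Phi_{A,v}|$. Hence $|\Phi_{A,v}|$ divides $[F':F]$ for every $v$.
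\end{proof}

\begin{rem}
We do not know whether $d_{g,n}=M(2g)$ for $n\ge2$, nor whether the constant $C_n$ in Theorem \ref{stack} can always be taken to be $1$.
\end{rem}

\end{document}
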